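\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\est}{\varnothing}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{The sizes of maximal sum-free sets in $\Z_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
A stability theorem for sum-free sets exhibits a gap in the set of sizes
of maximal sum-free sets. We show where such gaps end. For every prime
$p\ge5$ there is a constant $C$ such that every integer between $Cp^{n/2}$
and $\lfloor p/3\rfloor p^{n-1}-C$ is the size of a maximal sum-free subset
of $\Z_p^n$. The lower limit has the correct order of magnitude. For
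$p\equiv2\pmod3$, $p\ge11$, we determine all the sizes exceeding
$Cp^{n/2}$.
\end{abstract}

\maketitle

\section{Background and motivation.}

For a subset $A$ of an abelian group we write $2A:=A+A$, and call $A$
\emph{sum-free} if $A\cap2A=\est$. A sum-free set is \emph{maximal} if no
element can be added to it without destroying this property.

The largest size of a sum-free subset of the elementary abelian group
$\Z_p^n$ was found by Diananda and Yap~\cite{dy} for
$p\not\equiv1\pmod3$, and by Rhemtulla and Street~\cite{rs} for
$p\equiv1\pmod3$. Green and Ruzsa~\cite{gr} solved the problem for all
finite abelian groups. The stability results that accompany these theorems
say that a large sum-free set lies inside one of a few model sets. In
particular, they say that many integers are not sizes of maximal sum-free
sets.

For $p=2$ and $p=3$ such gaps persist far below the maximum. By the work of
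Davydov and Tombak~\cite{dt}, a maximal sum-free subset of $\Z_2^n$ with
more than $2^{n-2}$ elements has size $2^{n-2}+2^i$ for some $i$.
Reiher~\cite{r}, settling a conjecture of Lev~\cite{l3}, showed that a
maximal sum-free subset of $\Z_3^n$ with more than $\frac12\cdot3^{n-1}$
elements has size $\frac12(3^{n-1}+3^i)$ for some $i$. For $p=5$, the first
gap was established by Lev~\cite{l5} and widened by Versteegen~\cite{v}.
Reiher and Zotova~\cite{rz2} proved that for $n\ge3$ it runs exactly from
$28\cdot5^{n-3}$ to $2\cdot5^{n-1}$. They also located the first gap for
the larger primes in the same residue class.

\begin{theorem}[{\cite[Theorem~1.5]{rz1}}]\label{t:rz}
Let $p\ge11$ be a prime with $p\equiv2\pmod3$. Every sum-free subset of
$\Z_p^n$ with more than $\frac13(p-2)p^{n-1}$ elements is contained in a
sum-free subset of the largest possible size $\frac13(p+1)p^{n-1}$.
\end{theorem}

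In~\cite{rz1}, Reiher and Zotova propose to study the whole sequence
$\mathrm{sf}_0(G)>\mathrm{sf}_1(G)>\dotsb$ of the sizes of maximal sum-free
subsets of a finite abelian group $G$. The purpose of this note is to
determine almost all of this sequence for $G=\Z_p^n$ with $p\ge7$, and to
give a corresponding result for $p=5$.

\begin{theorem}\label{t:main}
For every prime $p\ge5$ there is a constant $C=C(p)$ with the following
property. If $n\ge1$ and $s$ is an integer with
 $$ Cp^{n/2}\le s\le\lfloor p/3\rfloor\,p^{n-1}-C, $$
then $\Z_p^n$ has a maximal sum-free subset of size $s$.
\end{theorem}

The lower limit is best possible up to the value of $C$. Indeed, if $A$ is
maximal, then every group element lies in $A$, $2A$, $A-A$, or
$\{x\colon x+x\in A\}$, whence $p^n\le4|A|^2$. For $p\equiv1\pmod3$ the
upper limit is within $C$ of the largest size of a sum-free set. In the
setting of Theorem~\ref{t:rz}, the last $C$ values are supplied by the
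following variation on the extremal sets of~\cite{rz1}.

\begin{example}\label{x:top}
Let $p=3b+2\ge11$ and $n\ge2$. Write $\Z_p^n=\Z_p\times K$ with
$K=\Z_p\times L$. The set $[b,2b-1]\times K$ is maximal sum-free of size
$b|K|$. Next, put $S:=\{1,2\}\times\{0\}$, take any $U\seq\{0\}\times L$,
and let $A$ be the set whose fibres over $b$, $b+1$, $2b$, and $2b+1$ are,
respectively,
 $$ S,\qquad K\stm(U-S),\qquad K\stm2S,\qquad U, $$
whose fibres over $[b+2,2b-1]$ equal $K$, and whose other fibres are empty.

Up to the order of summands, the only relations in $[b,2b+1]\seq\Z_p$ are
$b+b=2b$, $b+(b+1)=2b+1$, and $(2b+1)+(2b+1)=b$. As $2U\cap S=\est$, the
set $A$ is sum-free. The full fibres over $2b-1$ and $b+2$ show that $A-A$
contains $[-(b-1),b-1]\times K$ and that $2A$ contains $\{2b+2\}\times K$.
Nothing can be added over $b+1$ or $2b$ by construction. Nothing can be
added over $b$ or $2b+1$ either, since $x+S\seq2S$ forces $x\in S$, and
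$x-S\seq U-S$ forces $x\in U$. Thus $A$ is maximal, and
$|A|=b|K|-1-|U|$.
\end{example}

Combining Theorems~\ref{t:rz} and~\ref{t:main} with Example~\ref{x:top},
and enlarging $C$ to dispose of small $n$, we see that the gap of
Theorem~\ref{t:rz} is the only one above $Cp^{n/2}$.

\begin{corollary}\label{c:main}
For every prime $p\ge11$ with $p\equiv2\pmod3$ there is a constant $C$ such
that an integer $s\ge Cp^{n/2}$ is the size of a maximal sum-free subset of
$\Z_p^n$ if and only if either $s\le\frac13(p-2)p^{n-1}$ or
$s=\frac13(p+1)p^{n-1}$.
\end{corollary}

These results concern sizes only, and fall short of a description of the
sets themselves. We do not treat $p\in\{2,3\}$, the last $C$ sizes for
$p\equiv1\pmod3$, or the sizes between $5^{n-1}-C$ and $28\cdot5^{n-3}$
for $p=5$.

An earlier result of a similar kind is due to Haviv and Levy~\cite{hl}.
Answering a question of Cameron, they showed that the densities of
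symmetric complete sum-free subsets of cyclic groups are dense in
$[0,\frac13]$. Our construction fixes a small set and completes it
maximally inside a large sum-free set. This device goes back to Cameron and
Erd\H os~\cite{ce}, and was developed in the language of link graphs by
Balogh, Liu, Sharifzadeh, and Treglown~\cite{blst}. What we add is exact
control of the size.

\section{Proof of Theorem~\ref{t:main}}

We quote just one result.

\begin{theorem}[Rhemtulla and Street~\cite{rs}]\label{t:rs}
If $p=3m+1$ is a prime, then a sum-free subset of $\Z_p^n$ has at most
$mp^{n-1}$ elements.
\end{theorem}

From now on the prime $p\ge5$ is fixed, all groups are finite elementary
abelian $p$-groups, and all implied constants depend on $p$ only. The first
lemma will allow us to change the size of a set by exactly one.

\begin{lemma}\label{l:blocks}
Let $g,g'$ be independent elements of a group $H$, and let
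$E:=\{0,g,g',g+g'\}$. For $U\seq H$ write
$U^*:=\{x\in H\colon U+x\seq E\}$. If $U$ is $\est$, $\{0\}$, or $\{0,g\}$,
then $U^*$ is $H$, $E$, or $\{0,g'\}$, respectively, and $U^{**}=U$.
\end{lemma}

\begin{proof}
Clearly, $\est^*=H$, $H^*=\est$, and $\{0\}^*=E$. Since $p$ does not divide
$|E|=4$, no nonzero translation preserves $E$; hence $E^*=\{0\}$. Finally,
$E\cap(E-g)=\{0,g'\}$ and $E\cap(E-g')=\{0,g\}$.
\end{proof}

Let $1\le j\le p^2$. We call a sum-free subset $Y$ of a group $Q$ a
\emph{frame of order $j$} if there are an element $a\in Q\stm(Y\cup\{0\})$
and $2j$ distinct elements $u_1,\dotsc,u_j,v_1,\dotsc,v_j\in Y$ with the
three properties below. The remaining elements of $Y$ are called
\emph{idle}.
\begin{itemize}
\item[(i)] For each $i$, either $u_i=v_i+a$ or $u_i+v_i=a$. Every other
  relation of the form $y'=y+a$ or $y+y'=a$ with $y,y'\in Y$ reads
  $u_i+u_k=a$ for some $i,k$, not necessarily distinct.
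\item[(ii)] Every $c\in Q\stm Y$ either is a sum or a difference of two
  elements of $Y$, at least one of which is not among the $u_i$, or equals
  $a-y$ with $y$ idle.
\item[(iii)] For every group $H$, a sum-free subset of $Q\times H$ has at
  most $(|Y|+p^3)|H|$ elements.
\end{itemize}
The two alternatives in (i) exclude each other, as $0\notin Y$. Property
(iii) holds trivially if $|Q|\le p^3$.

\begin{proposition}\label{p:frame}
There is a constant $C_0=C_0(p)\ge1$ such that if $Y\seq Q$ is a frame of
order $j$ and $K$ is a group of order $q$, then every integer $s$ with
 $$ (|Y|-2j)q+C_0\sqrt q\le s\le(|Y|-j)q-C_0 $$
is the size of a maximal sum-free subset of $Q\times K$.
\end{proposition}

\begin{proof}
We may assume that $q$ is large in terms of $p$, as otherwise the range is
empty for a suitable $C_0$. Write $K=H\times L$, where $h:=|H|$ is either
$p^2$ or the largest power of $p$ not exceeding $\sqrt q/(4j)$. Both
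choices will be used. Take $E\seq H$ as in Lemma~\ref{l:blocks} and put
$S:=\{a\}\times(H\stm E)$.

\smallskip\noindent\emph{Patterns.}
We say that a pair $(P,P')$ of subsets of $Y\times H$ is \emph{compatible}
with a set $Z\seq Q\times H$ if
 $$ (P+Z)\cap P=(P'+Z)\cap P'=(P+P')\cap Z=\est. $$
A \emph{pattern} is a pair which is compatible with $S$ and is maximal by
inclusion subject to this. Its \emph{size} is $|P|+|P'|$. We write $P(y)$
for the fibre $\{x\in H\colon(y,x)\in P\}$. By (i), compatibility with $S$
amounts to the conditions
\begin{alignat*}{2}
  &P(u_i)-P(v_i)\seq E,\quad P'(u_i)-P'(v_i)\seq E
                                    &\qquad&\text{if }u_i=v_i+a,\\
  &P(u_i)+P'(v_i)\seq E,\quad P'(u_i)+P(v_i)\seq E
                                    &&\text{if }u_i+v_i=a,\\
  &P(u_i)+P'(u_k)\seq E             &&\text{if }u_i+u_k=a.
\end{alignat*}
In particular, every pattern has $P(y)=P'(y)=H$ for all idle $y$.

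We define three pairs by prescribing their fibres over the $u_i$. In
$\Pi_0$ all these fibres are empty. In $\Pi_1$ they all equal $\{0\}$. In
$\Pi_2$ they all equal $\{0\}$, except that $P(u_1)=\{0,g\}$. The third
condition holds in each case. The fibres over the idle elements are set to
$H$, and those over the $v_i$ are taken as large as the first two
conditions allow. Thus each fibre over $v_i$ is $U^*$ or $-U^*$, where $U$
is the fibre over $u_i$ that it is coupled with. Since $U^{**}=U$, no fibre
over $u_i$ can be enlarged, and so the three pairs are patterns. By
Lemma~\ref{l:blocks} their sizes are
 $$ 2(|Y|-j)h,\qquad 2(|Y|-j)h-D,\qquad 2(|Y|-j)h-D-1, $$
where $D:=2j(h-5)$, and all their fibres over
$Y\stm\{u_1,\dotsc,u_j\}$ are nonempty.

For each $i\in[1,j]$ we also fix a pattern extending the pair
$(\{u_i\}\times H,\est)$, which is compatible with $S$ because $a\ne0$.
This gives a list of $j+3$ patterns, each of size $2(|Y|-j)h+O(h)$. For
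every $y\in Y$, some pattern on the list has $P(y)=H$.

Let $Y_0$ be the set of idle elements other than $a+a$. By (i), and since
$Y$ is sum-free, the set $S\cup(Y_0\times H)$ is sum-free and every pattern
is compatible with it. We extend it to a set $Z\seq Q\times H$ which is
maximal among the sum-free sets compatible with all $j+3$ patterns on the
list. By (iii),
 $$ (|Y|-2j-1)h\le|Z|\le(|Y|+p^3)h. $$

\smallskip\noindent\emph{The construction.}
Let $L^+$ contain one element of each pair $\{l,-l\}\seq L\stm\{0\}$.
Choose $3(j+3)$ linearly independent elements of $L^+$, to be called
\emph{reserved}, and assign each pattern on the list to three of them. To
each of the other
 $$ w:=\frac{|L|-1}2-3(j+3)=\frac q{2h}+O(1) $$
elements of $L^+$ assign one of $\Pi_0,\Pi_1,\Pi_2$ in an arbitrary way.
Denoting by $(P_l,P_l')$ the pattern assigned to $l$, let
 $$ A:=(Z\times\{0\})\cup\bigcup_{l\in L^+}
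        \big((P_l\times\{l\})\cup(P_l'\times\{-l\})\big). $$

The set $A$ is sum-free. Indeed, in a solution of $x+y=z$ the number of
vanishing $L$-coordinates is $0$, $1$, or $3$. The first possibility is
excluded because $Y$ is sum-free, the second by compatibility with $Z$, and
the third because $Z$ is sum-free.

To see that $A$ is maximal, consider a point $z=(c,x,\lambda)\notin A$. If
$\lambda=0$, then $z$ cannot be added, by the maximality of $Z$ and because
every pattern on the list is in use. If $\lambda\ne0$ and $c\in Y$, then
$z$ cannot be added, by the maximality of patterns and because $S\seq Z$.

Suppose now that $\lambda\ne0$ and $c\notin Y$, and apply (ii). If $c=a-y$
with $y$ idle, then $A$ contains $\{y\}\times H\times\{-\lambda\}$, and so
$z+A$ meets $S\times\{0\}$. Otherwise $c=\varepsilon y+\varepsilon'y'$,
where $y,y'\in Y$, the element $y$ is not among the $u_i$, and the signs
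$\varepsilon,\varepsilon'$ are not both negative. There are three reserved
elements $e$ with $\{y'\}\times H\times\{e\}\seq A$. Let $R$ consist of
$0$, the reserved elements, and their negatives. If
$\lambda-\varepsilon'e\in R$, then, in a basis of $L$ containing the
reserved elements, the nonzero vector $\lambda$ has at most two nonzero
coordinates, and its $e$-coordinate is one of them. Hence at least one of
our three elements $e$ satisfies
$l:=\varepsilon(\lambda-\varepsilon'e)\notin R$. The pattern used at
$\pm l$ is then one of $\Pi_0,\Pi_1,\Pi_2$, so that $A$ contains a point
$(y,x_1,l)$. For a suitable $x_2\in H$ we get
 $$ z=\varepsilon(y,x_1,l)+\varepsilon'(y',x_2,e)\in2A\cup(A-A), $$
and again $z$ cannot be added.

\smallskip\noindent\emph{The sizes.}
If all $w$ unreserved elements receive $\Pi_0$, then $A$ has size
$s_0=(|Y|-j)q+O(h)$. If instead $r$ of them receive $\Pi_1$ or $\Pi_2$,
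with $r'$ of these receiving $\Pi_2$, then $|A|=s_0-rD-r'$. Any choice with
$0\le r'\le r\le w$ is allowed, and $w>D$ for both values of $h$. Taking
$r\in[D,w-1]$ and $r'\in[0,D]$, we obtain every integer in the interval
$[s_0-wD,\,s_0-D^2]$. Its endpoints are
 $$ (|Y|-2j)q+\frac{5jq}h+O(h)\qquad\text{and}\qquad
    (|Y|-j)q-D^2+O(h). $$

For $h=p^2$, the upper endpoint is $(|Y|-j)q+O(1)$ and the lower one is at
most $(|Y|-j)q-\frac45q+O(1)$. For the other value of $h$, the lower
endpoint is $(|Y|-2j)q+O(\sqrt q)$ and the upper one is at least
$(|Y|-j)q-\frac14q+O(\sqrt q)$. The two intervals overlap, and their union
contains the required range.
\end{proof}

It remains to find enough frames. Write $p=3m\pm1$, so that $m\ge2$ is
even.

\begin{lemma}\label{l:interval}
For every $j\in[1,m/2]$, the interval $Y:=[m,2m-1]\seq\Z_p$ is a frame of
order $j$.
\end{lemma}

\begin{proof}
The set $Y$ is sum-free since $4m-2<p+m$. Let $a:=m-j$, $v_i:=m+i-1$, and
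$u_i:=v_i+a$. The $v_i$ fill the interval $[m,m+j-1]$ and the $u_i$ fill
the interval $[2m-j,2m-1]$; these intervals are disjoint. The relations
$u_i=v_i+a$ are the only ones of the form $y'=y+a$. If $y+y'=a$ in $\Z_p$,
then $y+y'=p+a$ in the integers, so both summands are at least
$p+a-(2m-1)\ge2m-j$. This proves (i).

For (ii), note that $m=v_1$, and that the sets $Y-m$, $m-Y$, and $Y+m$
cover $[-(m-1),m-1]\cup[2m,3m-1]$. This is all of $\Z_p\stm Y$, since
$3m-1\ge p-m$. Property (iii) is trivial.
\end{proof}

The next family is modelled on the extremal sets of~\cite{rs,rz1}.

\begin{lemma}\label{l:fibred}
Let $b\ge2$ satisfy $3b<p\le5b-2$. Let $M:=\Z_p^t$, where either $t=2$, or
$t>2$ and $p=3b+1$. If $T$ is a proper subset of a subgroup
$\Z_p^2\le M$ and $0\in T$, then
 $$ Y:=(\{b\}\times T)\cup([b+1,2b-1]\times M)
                       \cup(\{2b\}\times(M\stm2T)) $$
is a frame of order $|T|$ in $\Z_p\times M$.
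\end{lemma}

\begin{proof}
A sum of two first coordinates lies in $[2b,4b]$, and $4b<p+b$. It follows
that $Y$ is sum-free. Let $a:=(2b+1,0)$, and for $x\in T$ let $v_x:=(b,x)$
and $u_x:=(b+1,-x)$. The relations $u_x+v_x=a$ are the only ones of the
form $y+y'=a$. A relation $y'=y+a$ would require $p=3b+1$, $y=(2b,x)$, and
$y'=(b,x)$, which is impossible as $T\seq2T$. This proves (i).

For each $i\in[b,2b-1]$, the set $Y$ has an element with first coordinate
$i$ which is not among the $u_x$. The sums and differences of these
elements with those of $[b+1,2b-1]\times M$ cover all fibres over
$[-(b-1),b-1]\cup[2b+1,4b-2]$. Since $4b-2\ge p-b$, these are all the
fibres over $\Z_p\stm[b,2b]$. Every element of $\{2b\}\times2T$ has the
form $v_x+v_{x'}$. If $x\notin T$, then $(b,x)=a-(b+1,-x)$, and $(b+1,-x)$
is idle. This proves (ii).

Property (iii) is trivial for $t=2$. For $p=3b+1$ it follows from
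Theorem~\ref{t:rs}, because $|Y|=b|M|+|T|-|2T|\ge b|M|-p^2$.
\end{proof}

\begin{proposition}\label{p:top}
Let $b$ and $t$ be as in Lemma~\ref{l:fibred}, and suppose that
$q':=p^{n-1-t}\ge9C_0^2$. Then for every integer $d$ with
$\frac32pq'\le d\le\frac32p^2q'$, the group $\Z_p^n$ has a maximal sum-free
subset of size $bp^{n-1}-d$.
\end{proposition}

\begin{proof}
We have $C_0\le C_0\sqrt{q'}\le q'/3$. Hence, by Lemma~\ref{l:fibred} and
Proposition~\ref{p:frame}, the conclusion holds whenever
 $$ |2T|+\tfrac13\le d/q'\le|2T|+|T|-\tfrac13 $$
for some proper subset $T\subset\Z_p^2$ containing $0$. We use the
following sets.
 $$ \begin{array}{l|c|c}
   \hfil T & |2T| & |2T|+|T| \\ \hline
   {[0,c-1]}\times\Z_p,\quad 1\le c\le(p+1)/2
                                    & (2c-1)p & (3c-1)p \\
   ([0,c-1]\times\Z_p)\cup\{(c,0)\},\quad c\in\{1,2\}
                                    & 2cp+1 & 3cp+2 \\
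   (\{0\}\times[0,(p-1)/2])\cup\{(1,0)\}
                                    & (3p+3)/2 & 2p+3
 \end{array} $$
The corresponding intervals $[\,|2T|,\,|2T|+|T|\,]$ are
 $$ [p,2p],\ \ [\tfrac{3p+3}2,2p+3],\ \ [2p+1,3p+2],\ \ [3p,5p],
    \ \ [4p+1,6p+2], $$
followed by $[(2c-1)p,(3c-1)p]$ for $3\le c\le(p+1)/2$. Each of them
overlaps the next in an interval of length at least $1$, and the last one
ends at $(3p^2+p)/2$. After being shortened by $\frac13$ at both ends, they
therefore still cover $[\frac32p,\frac32p^2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Enlarging $C$ if necessary, we may assume that $q:=p^{n-1}$ is large. By
Lemma~\ref{l:interval} and Proposition~\ref{p:frame}, all integers in the
intervals
 $$ J_j:=[(m-2j)q+C_0\sqrt q,\ (m-j)q-C_0],\qquad 1\le j\le m/2, $$
are sizes of maximal sum-free subsets of $\Z_p^n$. For $2\le j<m/2$ the
intervals $J_j$ and $J_{j+1}$ overlap. Thus the $J_j$ cover
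$[C_0\sqrt q,\,(m-1)q-C_0]$, except that for $m\ge4$ they miss a range of
the form $(m-2)q+O(\sqrt q)$.

If $m\ge4$, then $b:=m-1$ satisfies $3b<p\le5b-2$.
Proposition~\ref{p:top} with $t=2$ provides the sizes $(m-1)q-d$ for all
integers $d\in[\frac3{2p}q,\frac32q]$, and these include the missing range.
If $p=3m-1$, then $m-1=\lfloor p/3\rfloor$ and the proof is complete.

Finally, let $p=3m+1$. We apply Proposition~\ref{p:top} with $b:=m$ and
with every $t\ge2$ such that $q/p^t\ge9C_0^2$. The resulting ranges for $d$
abut, and together they form an interval $[C_1,\frac32q]$ with $C_1=O(1)$.
Hence all integers in $[(m-\frac32)q,\,mq-C_1]$ are sizes of maximal
sum-free sets. This interval overlaps the one already obtained, and
$m=\lfloor p/3\rfloor$.
\end{proof}

\end{document}
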